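\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\OA}{\operatorname{OA}}
\newcommand{\SOA}{\operatorname{SOA}}
\newcommand{\OOA}{\operatorname{OOA}}
\newcommand{\F}{\mathbb{F}}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\title{A characterization of strong orthogonal arrays\\ of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He and Tang [\textit{Ann.\ Statist.} \textbf{42} (2014) 1347--1360] characterized strong orthogonal arrays of strength three by semi-embeddability, and asked about higher strengths. This paper gives a characterization for every strength $t$, through semi-embeddable arrays with $s^{\lfloor t/2\rfloor}$ levels. For every $t$, the exponent $\lfloor t/2\rfloor$ is the least one for which semi-embeddability guarantees that an array can be refined to a strong orthogonal array. The characterization through ordinary orthogonal arrays is false for each $t\ge4$. In base two, we also improve the generalized Rao bound by a constant factor for every odd strength $t\ge5$, and construct an $\SOA(2N^2,N-2,32,5)$ for every $N=4^k\ge16$.
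\end{abstract}

\section{Introduction}\label{sec1}

A computer experiment studies an expensive simulator by running it at a limited number of inputs. Little is usually known about the response beforehand, so the inputs are spread evenly over the design region. When there are many factors, evenness can be asked only of projections onto a few of them. Latin hypercubes [McKay, Beckman and Conover (1979)] stratify the projections onto one factor. Designs built from orthogonal arrays of strength $t$ [Owen (1992), Tang (1993)] stratify those onto $t$ factors.

The strong orthogonal arrays of He and Tang (2013) stratify all projections onto at most $t$ factors, on grids that become finer as the dimension falls. They include the nets of Niederreiter (1987). He and Tang (2014) proved that a strong orthogonal array of strength three exists precisely when there is an ordinary orthogonal array of strength three that is \emph{semi-embeddable}. This condition is checked for each factor separately. They left strengths four and higher as an open direction.

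Later work includes the arrays of strength two plus of He, Cheng and Tang (2018) and the strength three constructions of Shi and Tang (2020). For higher strengths, the closest results come from the theory of nets. Bierbrauer, Edel and Schmid (2002) gave sufficient conditions for a linear array to extend to a net, and settled the linear case of strength three. Martin and Stinson (1999a, 1999b) obtained Rao and linear programming bounds; see also Barg and Purkayastha (2009). Helleseth, Kl{\o}ve and Levenshtein (2003) and Bierbrauer and Edel (2005) constructed binary nets of strength five with $m$ factors and about $4m^2$ runs.

This article determines how far the characterization extends. Suppose that the first $d$ base $s$ digits of every factor are given. Semi-embeddability decides whether the remaining digits can be supplied when $d\ge\lfloor t/2\rfloor$, and it fails to do so for every smaller $d$. The positive half follows the argument of He and Tang (2014), whose theorem is the case $t=3$, $d=1$. The negative half requires a new construction. At strength five the failure of ordinary arrays is large. Two-level orthogonal arrays with $m$ factors and $m^2$ runs exist for infinitely many $m$, whereas we show that a strong orthogonal array needs $(4/3-o(1))m^2$ runs. We also use the characterization to construct such arrays with about $2m^2$ runs.

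Section~\ref{sec2} sets up the notation. Section~\ref{sec3} states the characterization and the results on its sharpness, which are proved in the Appendix. The strength five construction occupies Section~\ref{sec4}, and Section~\ref{sec5} describes what remains open.

\section{Notation and background}\label{sec2}

Fix an integer $s\ge2$. We identify a column with $s^d$ levels with its $d$ digits in base $s$, the most significant first, and call $d$ its \emph{depth}. Collapsing the column to $s^u$ levels means keeping its first $u$ digits.

Consider an array with $n$ runs and $m$ columns, of depths $d_1,\ldots,d_m$. A \emph{pattern} is a vector of integers $(u_1,\ldots,u_m)$ with $0\le u_j\le d_j$. It selects the first $u_j$ digits of column $j$, for each $j$. The array has \emph{ordered strength} $t$ if, for every pattern with sum at most $t$, all combinations of the selected digits occur equally often. If all depths equal $d$, it is an ordered orthogonal array [Lawrence (1996), Mullen and Schmid (1996)], written here as $\OOA(n,m,s^d,t)$.

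The case $d=t$ is a strong orthogonal array $\SOA(n,m,s^t,t)$. When $n=s^k$, it is equivalent to a $(k-t,k,m)$-net in base $s$ [He and Tang (2013)]. The case $d=1$ is an ordinary orthogonal array $\OA(n,m,s,t)$. We allow $m<t$, in which case the latter is a replicated full factorial.

To \emph{refine} a column is to append digits to it. An $\OOA(n,m,s^d,t)$ is \emph{refinable} if its columns can be refined to give an $\SOA(n,m,s^t,t)$. It is \emph{locally refinable} if any one column can be refined to depth $t$, with the others left as they are, so that the ordered strength remains $t$.

Write $a_{jl}$ for digit $l$ of column $j$. A \emph{character} is a function $\exp(2\pi\mathrm{i}\sum_{j,l}c_{jl}a_{jl}/s)$ of the runs, with $c_{jl}\in\mathbb Z_s$. Its \emph{weight} is $\sum_j\max\{l:c_{jl}\ne0\}$, where the maximum of the empty set is zero. Fourier inversion on the digits selected by each pattern gives the following standard fact.

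\begin{lem}\label{lem1}
An array has ordered strength $t$ if and only if every character of weight between $1$ and $t$ has mean zero over the runs.
\end{lem}

In an $\SOA(n,m,s^4,4)$, the characters of weight at most two are therefore mutually orthogonal. Counting them gives
\begin{equation}\label{rao}
n\ge 1+m(s-1)+\binom m2(s-1)^2+ms(s-1).
\end{equation}
This is a case of the generalized Rao bound of Martin and Stinson (1999a). For $s=2$ and a fixed odd strength $2e+1$, their bound takes the form
\begin{equation}\label{raoodd}
n\ge\bigl(2+O(1/m)\bigr)\binom me ,
\end{equation}
with the same leading term as Rao's bound for ordinary arrays.

\section{Characterizing strong orthogonal arrays of strength $t$}\label{sec3}

We begin by carrying the two definitions of He and Tang (2014) over to any depth $d<t$.

\begin{defin}
An $\OOA(n,m,s^d,t)$ is \emph{embeddable} if a column can be added to it to give an $\OOA(n,m+1,s^d,t)$.
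\end{defin}

Choose a column and one of its $s^d$ levels, keep the runs at that level, and delete the column. The result is an $\OOA(n/s^d,m-1,s^d,t-d)$, which we call a \emph{child} belonging to that column.

\begin{defin}
An $\OOA(n,m,s^d,t)$ is \emph{semi-embeddable} if each of its $ms^d$ children is embeddable as an array of ordered strength $t-d$.
\end{defin}

\begin{lem}\label{lem2}
An array that is embeddable or locally refinable is semi-embeddable.
\end{lem}

In the first case, restrict the added column to each child. In the second, refine column $i$ and restrict its digits $d+1,\ldots,t$ to each child belonging to column $i$. After being truncated or padded with zeros to depth $d$, they form the required column.

\begin{teo}\label{teo1}
Let $t\ge2$, $m\ge2$ and $\lfloor t/2\rfloor\le d<t$. An $\OOA(n,m,s^d,t)$ is refinable if and only if it is semi-embeddable. In particular, the existence of an $\SOA(n,m,s^t,t)$ is equivalent to that of a semi-embeddable $\OOA(n,m,s^{\lfloor t/2\rfloor},t)$.
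\end{teo}

For $t=3$ this is Theorem~1 of He and Tang (2014). For $t=4$ or $5$, one starts from an array with $s^2$ levels and tests children of strength two or three, respectively. By Lemma~\ref{lem2}, deleting one column from an $\OOA(n,m+1,s^{\lfloor t/2\rfloor},t)$ always leaves a refinable array. That sufficient condition is known as a stacking rule for nets in the MinT database of Sch\"urer and Schmid (2006). Theorem~\ref{teo1} says exactly when the deletion can be avoided.

The next result shows that the range of $d$ in Theorem~\ref{teo1} is best possible for every $t$. This remains so even if semi-embeddability is replaced by both of the conditions in Lemma~\ref{lem2}.

\begin{teo}\label{teo2}
Let $1\le d<\lfloor t/2\rfloor$ and $m=\lfloor (t-2)/d\rfloor+3$. For infinitely many $s$, there is an $\OOA(s^t,m,s^d,t)$ that is embeddable and locally refinable, but not refinable. In fact, its first two columns cannot both be refined to depth $d+1$ while keeping ordered strength $t$.
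\end{teo}

Theorem~\ref{teo2} concerns a given array. One might still hope that a semi-embeddable ordinary array implies the existence of \emph{some} strong orthogonal array with the same $n$, $m$, $s$ and $t$. This too is false beyond strength three.

\begin{teo}\label{teo3}
Let $(n,m,s)=(243,10,3)$ if $t=4$, and $(n,m,s)=(2^{t+1},6,2)$ if $t\ge5$. There is a locally refinable, and hence semi-embeddable, $\OA(n,m,s,t)$, but there is no $\SOA(n,m,s^t,t)$.
\end{teo}

The examples in Theorem~\ref{teo3} have few factors. Large examples come from the following improvement of (\ref{raoodd}).

\begin{teo}\label{teo4}
For each $e\ge2$ there is a constant $C_e$ such that every $\SOA(n,m,2^{2e+1},2e+1)$ satisfies
\[
n\ge\Bigl(2+\frac{e}{e+1}-\frac{C_e}{m}\Bigr)\binom me .
\]
In particular, an $\SOA(n,m,32,5)$ has $n\ge\frac43m^2-O(m)$.
\end{teo}

For $N=4^k\ge16$, the Kerdock code is an $\OA(N^2,N,2,5)$ [MacWilliams and Sloane (1977), Chapter~15; Hedayat, Sloane and Stufken (1999), Chapter~5]. By Theorem~\ref{teo4}, an $\SOA(N^2,m,32,5)$ has at most $(\sqrt3/2)N+O(1)$ factors. Thus passing from ordinary to strong orthogonal arrays can cost a fixed proportion of the factors at strength five, although it costs at most one factor at strength three. Even testing many columns together does not repair the characterization through ordinary arrays.

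\begin{cor}\label{cor1}
Let $N=4^k$ be large and $m=\lfloor 0.9N\rfloor$. There is an $\OA(N^2,m,2,5)$ in which any $\lfloor m/10\rfloor$ columns can be refined simultaneously to depth five while keeping ordered strength five. However, no $\SOA(N^2,m,32,5)$ exists.
\end{cor}

To see this, keep $m$ columns of the Kerdock array and regard the rest as spare. Give each chosen column its own spare column as a second digit. Use three further spare columns, the same for all, as digits three to five. A pattern with sum at most five has at most one entry above two, so it selects distinct Kerdock columns. The nonexistence follows from $0.9>\sqrt3/2$.

\section{Construction of $\SOA(2N^2,N-2,32,5)$}\label{sec4}

We now apply Theorem~\ref{teo1} to show that doubling the Kerdock array makes all but two of its columns simultaneously refinable.

\begin{teo}\label{teo5}
For every $N=4^k$ with $k\ge2$, there is an $\SOA(2N^2,N-2,32,5)$. Equivalently, there is a $(4k-4,4k+1,4^k-2)$-net in base two.
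\end{teo}

The first three arrays are an $\SOA(512,14,32,5)$, an $\SOA(8192,62,32,5)$ and an $\SOA(131072,254,32,5)$. The best earlier family of which we know, that of Bierbrauer and Edel (2005), uses $4N^2$ runs for $N+1$ factors.

Let $V=\F_2^{2k}$. The Kerdock code $\mathcal K$ consists of $N^2$ functions $V\to\F_2$, and it is closed under the addition of affine functions. Index the runs by $(f,z)\in\mathcal K\times\F_2$. Put $a_v=f(v)$, and $a_S=\sum_{v\in S}a_v$ for $S\subseteq V$. Call a binary column \emph{unbiased} if it takes both values equally often. Then $a_S$ is unbiased in each of the following cases:
\begin{enumerate}
\item[(i)] $1\le|S|\le5$;
\item[(ii)] $|S|$ is odd;
\item[(iii)] $\sum_{v\in S}v\ne0$.
\end{enumerate}
Case (i) is the strength of $\mathcal K$. In cases (ii) and (iii), adding a suitable constant or linear function to $f$ changes $a_S$. Also, $z+a_S$ is unbiased for every $S$.

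Choose $p\in V$ and a linear function $\chi:V\to\F_2$ with $\chi(p)=1$, and put $o(v)=\chi(v)p\in\{0,p\}$. For each $v\in V\setminus\{0,p\}$, form a column with first digit $a_v$ and second digit
\[
b_v=z+a_{v+p}+a_{o(v)} .
\]

We first use Lemma~\ref{lem1} to check that these columns form an $\OOA(2N^2,N-2,2^2,5)$. A nonempty sum of digits of weight at most five contains at most two second digits. If it contains none, then (i) applies. If it contains one, then it involves $z$. Otherwise it is
\[
b_v+b_w+a_R=a_{o(v)}+a_{o(w)}+a_{v+p}+a_{w+p}+a_R ,
\]
where $v\ne w$, and $R\subseteq V\setminus\{0,p\}$ has at most one element outside $\{v,w\}$. Cancel repeated terms and write this sum as $a_S$. If $|R|$ is odd, then (ii) applies. We may therefore assume, exchanging $v$ and $w$ if necessary, that $R$ is empty or $R=\{v,u\}$ with $u\ne v$.

If $\chi(v)=\chi(w)$, then $S$ is the symmetric difference of $\{v+p,w+p\}$ and $R$. These two sets differ, since $\chi(v+p)=\chi(w+p)\ne\chi(v)$. So (i) applies. If $\chi(v)\ne\chi(w)$, then $S$ contains $0$ and $p$. Now (i) applies unless $S$ consists of the six distinct elements $0,p,v+p,w+p,v,u$. Their sum is $(w+p)+u\ne0$, so (iii) applies.

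Next we show that the column with digits $(a_0,a_p)$ can be added to every child. It suffices to append $a_0$ and $a_p$ to a single column $v$, as its third and fourth digits, and to check the sums of weight at most five that involve one of them. A sum containing no second digit has between one and four distinct terms $a_u$, so (i) applies. A sum containing one second digit involves $z$. The only other sums are $a_0+b_v+b_w+a_R$ with $R\subseteq\{v,w\}$, that is,
\[
\bigl(a_0+a_{o(v)}+a_{o(w)}\bigr)+a_{v+p}+a_{w+p}+a_R .
\]
The bracket equals $a_0$ or $a_p$. There are at most four other terms, all indexed outside $\{0,p\}$, so (i) applies again. The array is therefore semi-embeddable, and Theorem~\ref{teo5} follows from Theorem~\ref{teo1}.

\section{Discussion and future work}\label{sec5}

Theorems~\ref{teo1} and~\ref{teo2} divide the construction of a strong orthogonal array into two stages. The first $\lfloor t/2\rfloor$ digits of the factors must in general be chosen together. The remaining digits can be found one factor at a time, and indeed one child at a time. Only for $t\le3$ does the first stage involve nothing more than an ordinary orthogonal array.

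Two questions are left open. First, Theorem~\ref{teo2} shows that the depth $\lfloor t/2\rfloor$ is optimal for refining a given array. For the weaker assertion that some strong orthogonal array with the same parameters exists, Theorem~\ref{teo3} excludes only $d=1$. This proves optimality in that sense for $t=4$ and $5$, but does not settle the depths $2\le d<\lfloor t/2\rfloor$ when $t\ge6$.

Second, let $n(m)$ be the least run size of an $\SOA(n,m,32,5)$. Theorems~\ref{teo4} and~\ref{teo5} give
\[
\frac43\le\liminf_{m\to\infty}\frac{n(m)}{m^2}\le2 ,
\]
whereas the earlier results cited above give the bounds $1$ and $4$. We have not determined the exact value.

\section*{Appendix}

\begin{proof}[Proof of Theorem~\ref{teo1}]
A refinable array is locally refinable, so it is semi-embeddable by Lemma~\ref{lem2}.

Conversely, let $A$ be semi-embeddable, and choose an added column for each child. The children belonging to column $i$ partition the runs, so their added columns combine into one column of depth $d$ on all $n$ runs. Append its digits to column $i$. Doing this for every $i$ gives an array of depth $2d$.

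Take a pattern with sum at most $t$. If all its entries are at most $d$, it selects digits of $A$, and these are uniformly distributed. Otherwise $u_i>d$ for some $i$, and every other entry is at most $t-d-1\le d$. Fix the first $d$ digits of column $i$. On the resulting $n/s^d$ runs, the other selected digits come from a pattern with sum at most $t-d$ in the enlarged child, so they are uniformly distributed. The array of depth $2d$ thus has ordered strength $t$.

If $2d\ge t$, truncate it to depth $t$. Otherwise $2d=t-1$, and we take as the last digit of column $i$ the first digit of any column $j\ne i$. The only new pattern with sum at most $t$ that uses this digit has $u_i=t$. It selects the same digits as the old pattern with $u_i=t-1$ and $u_j=1$. Hence $A$ is refinable.

The last assertion follows because truncating an $\SOA(n,m,s^t,t)$ to depth $\lfloor t/2\rfloor$ gives a refinable array.
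\end{proof}

The proof of Theorem~\ref{teo2} uses a completion result. Let $H$ be a family of $t$-subsets of a finite set $\Pi$, and let $\Sigma$ be a finite alphabet. A \emph{run} is an element of $\Sigma^\Pi$. A \emph{box} is a pair $(I,y)$ with $I\in H$ and $y\in\Sigma^I$. A run $w$ \emph{covers} the boxes $(I,w|_I)$ for $I\in H$. A set $G$ of boxes is \emph{balanced} if, for each $J\subseteq\Pi$ and $y_0\in\Sigma^J$, the number of $y$ with $(I,y)\in G$ and $y|_J=y_0$ is the same for all $I\in H$ containing $J$.

\begin{lem}[Keevash]\label{lem3}
Fix $H$ and a constant $C$, and let $|\Sigma|$ be sufficiently large. If $G$ is balanced and contains all but at most $C$ boxes, then some set of runs covers each box of $G$ exactly once and covers no other box.
\end{lem}

This is a special case of Theorem~1.7 of Keevash (2018), restated in Section~2 of Keevash (2019), on partite $H$-decompositions of balanced typical $H$-blowups. Its density and typicality hypotheses hold here because all densities tend to one and every common neighbourhood in question omits at most $C$ vertices of its part.

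In the next proof, the alternating sum in Step~2 and the exchange in Step~3 adapt devices used for integral designs and in Keevash's work. Step~5 is the summation argument known for Latin squares as the Delta lemma. Danziger, Wanless and Webb (2011) obtained Latin squares having an orthogonal mate but lying in no orthogonal triple by forcing two entries into the same transversal. We place an obstruction of that kind inside an array of strength $t$.

\begin{proof}[Proof of Theorem~\ref{teo2}]
Write $t-2=gd+\rho$ with $0\le\rho<d$. Then $g\ge2$ and $m=g+3$. We construct an array with $s^t$ runs and ordered strength $t$, in which column $0$ has depth $t$ and columns $1,\ldots,m$ have depth $d$. Let $A$ consist of columns $1,\ldots,m$. Truncating column $0$ shows that $A$ is embeddable. Appending the first $t-d$ digits of column $0$ to any one column of $A$ shows that $A$ is locally refinable.

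Let $\Pi$ be the set of digit positions $(j,l)$, and let $H$ consist of the sets selected by patterns with sum $t$. A pattern with a smaller sum can be enlarged in column $0$. So it is enough to find runs that cover every box exactly once.

Let $I_0$ consist of all positions of columns $1,\ldots,g$ and the first $\rho$ positions of column $g+1$. Then $|I_0|=t-2$. Put
\[
X=(g+1,\rho+1),\qquad Y=(g+2,1),\qquad Z=(m,1),\qquad W=(0,1).
\]
If $I\in H$ contains $I_0$, then $I\setminus I_0$ consists either of two of $X,Y,Z,W$ or of two positions in one column. If $I$ does not contain $I_0$, then $|I\setminus I_0|\ge3$.

\medskip\noindent\textit{Step 1: a linear array.}
Let $F$ be a finite field of characteristic three with $|F|\ge|\Pi|$. Choose distinct $\xi_p\in F$ for $p\in\Pi\setminus\{Y\}$, with $\xi_X=0$, $\xi_Z=1$ and $\xi_W=-1$. Let $\pi(\xi)=\prod_{p\in I_0}(\xi-\xi_p)$. To each polynomial $\varphi$ over $F$ of degree less than $t$, associate a vector in $F^\Pi$ as follows. Its entry is $\varphi(\xi_p)$ at $p\in I_0$, the coefficient of $\xi^{t-1}$ at $Y$, and $\varphi(\xi_p)/\pi(\xi_p)$ at every other $p$. These vectors form a linear space $\mathcal C$ that projects bijectively onto any $t$ coordinates.

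The vectors vanishing on $I_0$ come from $\varphi=\pi(\xi)(x+y\xi)$. Denote them by $c_{x,y}$. Their entries at $X,Y,Z,W$ are
\[
x,\qquad y,\qquad x+y,\qquad x-y ,
\]
and any two of their entries outside $I_0$ determine $(x,y)$.

Take $\Sigma=F\times\{1,\ldots,L\}$ with $L$ large, so that $s=|F|L$. We call the two components of a symbol its \emph{value} and its \emph{label}. Write $\bar w\in F^\Pi$ for the vector of values of a run $w$, and call $w$ \emph{regular} if $\bar w\in\mathcal C$. The \emph{cell} is the set of runs having the symbol $(0,1)$ at every position of $I_0$. Let $\partial w$ be the formal sum of the boxes covered by $w$, and extend $\partial$ additively to sets of runs. Let $\Lambda$ be the integer span of the $\partial w$ with $w$ regular.

\medskip\noindent\textit{Step 2: nine runs in the cell.}
For $x,y\in\F_3$, let $r_{x,y}$ have values $c_{x,y}$ and all labels equal to $1$. Obtain $r'_{x,y}$ from it by negating the values in column $m$. Let $T_0$ be the set of the nine runs $r'_{x,y}$.

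Suppose that $I\in H$ contains $I_0$. Then $T_0$ covers the same nine boxes on $I$ as the runs $r_{x,y}$. This is immediate if $I\setminus I_0$ misses column $m$. If it lies within column $m$, use the permutation $(x,y)\mapsto(-x,-y)$. In the remaining case it consists of $Z$ and one of $X,Y,W$, and both sets of runs give every pair of values in $\F_3^2$.

If $I$ does not contain $I_0$, then $I\setminus I_0$ has two positions in column $m$ or two positions outside it. These determine $(x,y)$. Thus no two runs of $T_0$ cover the same box.

For $J\subseteq I_0$, let $w^J$ denote $w$ with its labels on $J$ changed to $2$. Then
\[
\sum_{J\subseteq I_0}(-1)^{|J|}\sum_{x,y\in\F_3}\bigl(\partial (r'_{x,y})^J-\partial (r_{x,y})^J\bigr)=0 .
\]
Indeed, on boxes with $I\supseteq I_0$ each inner sum vanishes. For any other $I$, choose $p\in I_0\setminus I$; the terms for sets $J$ differing only in $p$ cancel. Since the runs $(r_{x,y})^J$ are regular, we obtain
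\begin{equation}\label{signed}
\partial T_0+\sum_{\emptyset\ne J\subseteq I_0}\ \sum_{x,y\in\F_3}(-1)^{|J|}\,\partial (r'_{x,y})^J\in\Lambda .
\end{equation}
All runs in the double sum lie outside the cell.

\medskip\noindent\textit{Step 3: removing signs and overlaps.}
Let $w$ be a run outside the cell, and let $\nu$ be a label larger than all labels used so far. For $p\in\Pi$, put
\[
\Sigma_p=\{w_p\}\cup\{(a,\nu):a\in F,\ a\ne\bar w_p\}.
\]
Every vector in $F^\Pi$ is the value vector of exactly one run with entries in the sets $\Sigma_p$. The runs so obtained from $\mathcal C$ are regular, and they cover exactly once each box with entries in these sets. The runs obtained from $\bar w+\mathcal C$ cover the same boxes exactly once, and they include $w$. Let $E(w)$ be this second set of runs with $w$ removed. Then
\[
\partial E(w)\equiv-\partial w\pmod\Lambda .
\]
No two runs of $E(w)$ cover the same box. Each box that they cover is not covered by $w$, and so has largest label $\nu$. None of these runs lies in the cell, since $(0,1)\notin\Sigma_p$ for some $p\in I_0$.

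In the double sum in (\ref{signed}), replace each term $-\partial w$ by $\partial E(w)$, and each term $+\partial w$ by $\sum_{w'\in E(w)}\partial E(w')$. Use a new, larger label at every application of $E$. This gives a set of runs $T\supseteq T_0$ with $\partial T\in\Lambda$, whose only runs in the cell are those of $T_0$. No box is covered twice by $T$: its largest label is $1$ if it comes from $T_0$, and otherwise identifies the application of $E$ from which it comes. Neither $|T|$ nor the number of labels used depends on $L$.

\medskip\noindent\textit{Step 4: completion.}
The values of a box extend to a unique $c\in\mathcal C$, and we say that the box belongs to $c$. Through their labels, the boxes belonging to $c$ and the runs with value vector $c$ are just the boxes and runs over the alphabet $\{1,\ldots,L\}$.

Since $\partial T\in\Lambda$, the part of $\partial T$ belonging to $c$ is an integer combination of the $\partial w$ with $\bar w=c$. Balance is a system of homogeneous linear equations, satisfied by each $\partial w$ and by the set of all boxes. Hence the boxes belonging to $c$ that are not covered by $T$ form a balanced set. For large $L$, Lemma~\ref{lem3} applies to this set for every $c$. We can therefore add regular runs to $T$ so that every box is covered exactly once. This is our array.

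\medskip\noindent\textit{Step 5: the obstruction.}
The array has $s^2$ runs in the cell. On them, define
\[
\Delta(w)=\bar w_Z-\bar w_X-\bar w_Y .
\]
This vanishes on the regular runs, while $\Delta(r'_{x,y})=-2(x+y)=x+y$. So $\Delta=1$ on three runs, which share their symbol at $Z$. Likewise $\Delta=-1$ on three runs, which share their symbol at $Z$. On the rest of the cell, $\Delta=0$.

Suppose that digits $D_1$ and $D_2$ can be appended to columns $1$ and $2$ of $A$, keeping ordered strength $t$. Within the cell, each of the pairs $(D_i,X)$, $(D_i,Y)$, $(D_i,Z)$ and $(D_1,D_2)$ then takes every combination of symbols exactly once.

Let $B_i$ be the set of runs in the cell that agree with $r'_{1,0}$ in $D_i$. Each of $X,Y,Z$ takes every symbol once on $B_i$. As the elements of $F$ sum to zero, $\sum_{w\in B_i}\Delta(w)=0$. Since the symbols at $Z$ are distinct, $r'_{1,0}$ is the only run of $B_i$ with $\Delta=1$. Hence $B_i$ contains one of $r'_{1,1}$, $r'_{2,0}$ and $r'_{0,2}$. The first agrees with $r'_{1,0}$ at $X$, and the second agrees with it at $Y$. So $r'_{0,2}\in B_i$ for both $i=1$ and $i=2$. Two runs of the cell thus agree in $(D_1,D_2)$, which is a contradiction.
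\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo3}]
Let $t=4$. The dual of the ternary Golay code is a linear $\OA(243,11,3,4)$ [Hedayat, Sloane and Stufken (1999), Chapter~5]. Its columns are linear forms $a_1,\ldots,a_{11}$ on $\F_3^5$, any four of which are independent. Take the first ten, and fix $i\le10$. The forms modulo $a_i$ and $a_{11}$ make up a space of dimension three, with $13$ one-dimensional subspaces. The other nine columns occupy at most nine of these. So there is a form $c$ such that $a_i,a_{11},c,a_j$ are independent for all $j\ne i,11$. Refine column $i$ by appending $a_{11}$, then $c$, then any one such $a_j$. Every pattern with sum at most four selects independent forms, so the array is locally refinable. On the other hand, (\ref{rao}) requires $n\ge261$ when $m=10$ and $s=3$.

Let $t\ge5$. Take all $(x_1,\ldots,x_{t+1})\in\F_2^{t+1}$ as runs, and $x_1,\ldots,x_6$ as columns. By symmetry it suffices to refine the sixth column. Let its first $t-4$ digits be $x_6,\ldots,x_{t+1}$, and let its last four be
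\[
x_1+x_2+x_3+x_4,\qquad x_1+x_2+x_5,\qquad x_1+x_3,\qquad x_1 .
\]
For $1\le j\le4$, every nonempty sum of the first $j$ of these four forms involves at least $5-j$ variables. A pattern with sum at most $t$ and $u_6=t-4+j$ selects at most $4-j$ of the columns $x_1,\ldots,x_5$. It therefore selects independent forms, as does every pattern with $u_6\le t-4$. So the array is locally refinable.

Suppose that an $\SOA(2^{t+1},6,2^t,t)$ exists. Keep the runs in which the first $t-4$ digits of the first column are zero. Delete those digits, and truncate the other columns to depth four. This leaves an $\SOA(32,6,16,4)$, whereas (\ref{rao}) requires at least $34$ runs.
\end{proof}

The last proof averages a nonnegative function over pairs of runs, as in the linear programming method [Martin and Stinson (1999b)]. The added ingredient is (\ref{bessel}), an upper bound on a moment that the strength does not determine.

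\begin{proof}[Proof of Theorem~\ref{teo4}]
By enlarging $C_e$, we may assume that $m$ is large in terms of $e$. Code the first two digits of column $i$ as functions $a_i,b_i$ with values $\pm1$. In this proof, $a_S=\prod_{i\in S}a_i$ and $\mathcal W_i=\{b_i,a_ib_i\}$, and $\langle f\rangle$ is the mean of $f$ over the runs. Put $M=\binom me$ and $M'=\binom m{e-1}$. For runs $x$ and $y$, define
\begin{align*}
\alpha&=\frac1m\sum_i a_i(x)a_i(y), &
\beta&=\frac1{2m}\sum_i\sum_{w\in\mathcal W_i}w(x)w(y),\\
P&=\frac1M\sum_{|S|=e}a_S(x)a_S(y), &
Q&=\frac1{M'}\sum_{|S|=e-1}a_S(x)a_S(y).
\end{align*}
All four equal one when $x=y$. Only the indices with $a_i(x)=a_i(y)$ contribute to $\beta$, so
\[
|\beta|\le\omega,\qquad\text{where }\omega=(1+\alpha)/2 .
\]
Let $\mathbb E$ denote the mean over all $n^2$ ordered pairs of runs. Then $\mathbb E f(x)f(y)=\langle f\rangle^2$, and Lemma~\ref{lem1} gives
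\begin{equation}\label{moments}
\mathbb EP^2=1/M,\qquad \mathbb E\,\alpha P^2=0,\qquad \mathbb E\,PQ\beta=0 .
\end{equation}
In the last two expressions, each character that occurs has weight at most $2e+1$. It is nontrivial because it has an odd number of factors $a_i$ in the first case, and a single factor $b_i$ in the second.

Put $\theta=(e+1)/e$. We claim that
\begin{equation}\label{bessel}
\mathbb E\,Q^2\beta^2\le\frac{\theta}{2M}.
\end{equation}
Expanding gives
\[
(2mM')^2\,\mathbb E\,Q^2\beta^2=\sum_{i,j}\ \sum_{w\in\mathcal W_i,\,w'\in\mathcal W_j}\ \sum_{|S|=|S'|=e-1}\langle ww'a_Sa_{S'}\rangle^2 .
\]
A term with $i=j$ is one if $w=w'$ and $S=S'$, and zero otherwise. These terms total $2mM'$.

Now fix $i\ne j$. A term with $S\cap S'\ne\emptyset$ involves a nontrivial character of weight at most $2e$, so it vanishes. The pair $(i,j)$ therefore contributes
\[
\binom{2e-2}{e-1}\sum_{f\in\{b_ib_j,\ a_jb_ib_j\}}\sigma(f),\qquad
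\sigma(f)=\sum_{|R|=2e-2}\bigl(\langle fa_R\rangle^2+\langle fa_ia_R\rangle^2\bigr).
\]
Since the strength is $2e+1$, the $2M$ functions $a_T$ and $a_ia_T$ with $|T|=e$ are orthonormal. For each set $U$ of size $e-2$, Bessel's inequality gives
\[
\sum_{|T|=e}\bigl(\langle fa_Ua_T\rangle^2+\langle fa_Ua_ia_T\rangle^2\bigr)\le1 .
\]
Summing over $U$ and keeping only the terms with $U\cap T=\emptyset$ yields $\binom{2e-2}{e-2}\sigma(f)\le\binom m{e-2}$. So the pair $(i,j)$ contributes at most
\[
\frac{2e}{e-1}\binom m{e-2}=\frac{2eM'}{m-e+2}.
\]
Using $M'=eM/(m-e+1)$, we conclude that
\[
\mathbb E\,Q^2\beta^2\le\frac{m-e+1}{2meM}\Bigl(1+\frac{e(m-1)}{m-e+2}\Bigr)\le\frac{e+1}{2eM},
\]
which is (\ref{bessel}).

Consider the function
\[
\Psi=\theta^2(1+\alpha)P^2+\bigl(2\theta-\tfrac12\bigr)PQ\beta+Q^2\beta^2 .
\]
We show that, for some $K\ge0$ depending only on $e$,
\begin{equation}\label{positive}
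\Psi+\frac KmP^2\ge0\qquad\text{for all pairs of runs.}
\end{equation}
Suppose first that $\alpha\ge-1/4$. Since $1<\theta\le3/2$, we have
\[
\Bigl(1-\frac1{4\theta}\Bigr)^2\le\frac{25}{36}<1+\alpha .
\]
Thus $\Psi$ is a positive definite quadratic form in $P$ and $Q\beta$, and (\ref{positive}) holds.

Suppose next that $\alpha<-1/4$. Comparing sampling of indices with and without replacement gives $P=\alpha^e+O(1/m)$ and $Q=\alpha^{e-1}+O(1/m)$, with constants depending only on $e$. Hence
\[
\Psi=\alpha^{2e-2}\Gamma+O(1/m),\qquad
\Gamma=2\theta^2\omega\alpha^2+\bigl(2\theta-\tfrac12\bigr)\alpha\beta+\beta^2 .
\]
If $\beta\le0$, all three terms of $\Gamma$ are nonnegative. If $0<\beta\le\omega$, then
\[
\Gamma=\frac{(2\theta\omega\alpha+\beta)^2}{2\omega}-\frac{\alpha\beta}{2}\Bigl(1-\frac\beta\omega\Bigr)\ge0 .
\]
So $\Psi\ge-O(1/m)$. In this range $P^2$ is bounded below by a positive constant for large $m$, and (\ref{positive}) follows.

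On each of the $n$ pairs with $x=y$, we have $\Psi=2(\theta+\frac12)^2$. Averaging (\ref{positive}) over all pairs, and using (\ref{moments}) and (\ref{bessel}), gives
\[
\frac{2(\theta+\frac12)^2}{n}\le\frac{\theta(\theta+\frac12)+K/m}{M}.
\]
Therefore $n\ge\bigl(2+1/\theta-O(1/m)\bigr)M$, and $1/\theta=e/(e+1)$.
\end{proof}

\end{document}
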